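\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{letterprop}[letterthm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\actson}{\curvearrowright}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the structure theorem\\[0.5ex] for nonsingular Bernoulli shifts}

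\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Berendschot and Vaes proved that the conservative part of a nonsingular Bernoulli shift over an arbitrary base space is a product set, on which the shift is weakly mixing with infinitely divisible associated flow. We give a short proof that relies only on classical theorems of Hopf, Kakutani and Maharam. A square summable version of the Hopf argument shows that invariant functions do not change when the coordinates are rotated within blocks. All parts of the theorem then follow by writing the shift as such a block rotation, followed by the shift of a single residue class.
\end{abstract}

\section{Introduction}

Let $X_0$ be a standard Borel space with mutually equivalent probability measures $(\mu_n)_{n\in\Z}$. The transformation
\begin{equation}\label{eq.shift}
T \quad\text{of}\quad (X,\mu)=\prod_{n\in\Z}(X_0,\mu_n) \quad\text{given by}\quad (Tx)_n=x_{n-1}
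\end{equation}
is a \emph{nonsingular Bernoulli shift} if it preserves the measure class of $\mu$. Such a shift may be \emph{dissipative}, meaning that it has a fundamental domain. We are concerned with what happens when it is not.

For finite $X_0$ and marginals that are bounded away from zero, Kosloff \cite{Kos18} showed that a conservative shift is ergodic, and Danilenko \cite{Dan18} that it is weakly mixing. For $X_0=\{0,1\}$, Bj\"orklund, Kosloff and Vaes \cite{BKV19} removed the bound on the marginals. Berendschot and Vaes then settled the general case and discovered a constraint on the associated flow. The following is their main structure theorem, \cite[Theorem A]{BV21}. The terminology is recalled in Section \ref{sec.prelim}.

\begin{letterthm}\label{thm.main}
If the nonsingular Bernoulli shift \eqref{eq.shift} is not dissipative, there is a Borel set $C_0\subset X_0$, unique up to a null set, such that $\mu(C_0^\Z)>0$ and
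\begin{enumerate}
\item $T$ is dissipative on $X\setminus C_0^\Z$;
\item $T$ is weakly mixing on $C_0^\Z$;
\item the associated flow of $T$ on $C_0^\Z$ is infinitely divisible.
\end{enumerate}
\end{letterthm}

In \cite{BV21}, $\mu$ is also assumed to be nonatomic, which we will not need. As explained there, point~3 and \cite{GSW84} imply that some injective factors are not crossed products by a Bernoulli shift.

The purpose of this paper is to give a simpler proof of Theorem \ref{thm.main}. The original proof has three main components, and we replace each of them.

First, invariant functions on the conservative part have to be invariant under the group $\cS$ of finite permutations of the coordinates. In \cite[Lemma 4.5]{BV21}, this is obtained by estimating sets of exceptional times and then repeating the proof of \cite[Lemma 3.1]{BKV19}, which uses an ergodic theorem from \cite{Dan18}. We observe instead that a transposition changes the values of a test function along an orbit by a square summable sequence. The triangle inequality in $\ell^2$ then shows at once that it preserves the conservative part and the limits in Hopf's ratio ergodic theorem.

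Second, \cite[Lemma 4.4]{BV21} shows that $T$ is a limit of finite permutations, by means of a dissipativity criterion from \cite{VW17}. Our proof of Theorem \ref{thm.main} does without this step. We use the identity $T=B_0\tau$, where $B_0$ only shifts the coordinates in $p\Z$ and $\tau$ rotates each block of $p$ consecutive coordinates. Since $\tau$ is a product of disjoint finite cycles, it is a limit of finite permutations for a trivial reason. Weak mixing and infinite divisibility each follow from this identity in a few lines.

Third, the set $C_0$ is found in \cite{BV21} by factorizing an ergodic component along the residue classes of every modulus and taking weak limits of conditional expectations. We only use the modulus $2$ and one transposition.

Several ideas come from earlier work. Passing from the shift to permutations is the method of \cite{Kos18,Dan18,BKV19}. For the Hopf argument in infinite measure, see \cite{Cou07}, and for its use on Maharam extensions, see \cite{BKV19,Avr20}. From \cite{BV21}, we keep the splitting of the coordinates into residue classes, which exhibits the associated flow as a joint flow, and the use of the independence of the even and odd coordinates to find an ergodic component of positive measure. No result of these papers is assumed.

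The refined version \cite[Theorem 4.1]{BV21} of the structure theorem consists of Theorem \ref{thm.main} and the following additional statements, which we prove in Section \ref{sec.complement}. Only there do we approximate $T$ itself by finite permutations.

\begin{letterprop}\label{prop.complement}
In the setting of Theorem \ref{thm.main}, write $C=C_0^\Z$.
\begin{enumerate}
\item The action $\cS\actson C$ is ergodic. For every ergodic probability measure preserving automorphism $R$, the associated flows of $T|_C$, of $T|_C\times R$ and of $\cS\actson C$ are isomorphic.
\item If $\mu$ has an atom, then $C_0$ is a single point, up to a null set.
\end{enumerate}
\end{letterprop}

We do not revisit the type classification or the realization of prescribed flows in \cite{BV21}.

\section{Preliminaries}\label{sec.prelim}

Measure spaces are standard and $\sigma$-finite, and sets and functions are considered up to null sets. An \emph{automorphism} is an invertible nonsingular transformation, and \emph{pmp} stands for probability measure preserving. An automorphism is \emph{weakly mixing} if its product with every ergodic pmp automorphism is ergodic.

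\subsection{Conservative part and ratio ergodic theorem}

The facts in this subsection can be found in \cite[Chapters 1 and 2]{Aar97}. An automorphism $\Theta$ of $(\Om,m)$ has an essentially unique invariant set $\Om_c$, its \emph{conservative part}, such that $\Om_c$ contains no wandering set of positive measure and $\Theta$ is dissipative on $\Om\setminus\Om_c$. All powers $\Theta^q$, $q\geq 1$, have the same conservative part.

If $\Theta$ preserves $m$ and $h\in L^1(\Om,m)$ is strictly positive, then
\begin{equation}\label{eq.cons}
\Om_c=\Bigl\{z\in\Om \Bigm| \sum_{k\geq 0}h(\Theta^k z)=+\infty\Bigr\}\;.
\end{equation}
Hopf's ratio ergodic theorem says that for all $f\in L^1(\Om,m)$,
\begin{equation}\label{eq.hopf}
\lim_{n\to\infty}\frac{\sum_{k=0}^n f\circ\Theta^k}{\sum_{k=0}^n h\circ\Theta^k}=\mathbb{E}_h(f/h)\quad\text{a.e.\ on $\Om_c$,}
\end{equation}
where $\mathbb{E}_h$ is the conditional expectation onto the $\Theta$-invariant functions for the finite measure $h\,dm$.

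\subsection{Maharam extension and associated flow}

For an automorphism $\vphi$ of $(X,\mu)$, write $\vphi'=d(\mu\circ\vphi)/d\mu$. We use multiplicative coordinates for the \emph{Maharam extension}:
$$\wt X=X\times(0,+\infty)\;,\qquad \wt\vphi(x,s)=\bigl(\vphi(x),\,s/\vphi'(x)\bigr)\;.$$
The map $\vphi\mapsto\wt\vphi$ is a group homomorphism and $\wt\vphi$ preserves $d\mu\,ds$. By Maharam's theorem \cite{Mah64}, if $C$ is the conservative part of $\vphi$, then $\wt C=C\times(0,+\infty)$ is the conservative part of $\wt\vphi$.

Every $\wt\vphi$ commutes with the flow $t\cdot(x,s)=(x,\exp(-t)s)$. The \emph{associated flow} \cite{Kri76} of a nonsingular action $G\actson X$ is the resulting action of $\R$ on the algebra $L^\infty(\wt X)^G$ of invariant functions. Up to isomorphism, it only depends on the measure class of $\mu$.

Given a flow on an abelian von Neumann algebra $A$, let $\R^p$ act factor by factor on $A^{\ovt p}$, and let $K\subset\R^p$ be the subgroup of vectors with sum zero. The \emph{joint flow} \cite{HOO74} of $p$ copies of $\R\actson A$ is the action of $\R$ on $(A^{\ovt p})^K$ through the first factor. Following \cite{BV21}, a flow is \emph{infinitely divisible} if for each $p\geq 1$, it is isomorphic to the joint flow of $p$ copies of some flow.

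\subsection{Permutations of the coordinates}

For equivalent probability measures $\alpha,\beta$, put $H^2(\alpha,\beta)=1-\int\sqrt{d\beta/d\alpha}\,d\alpha$. Kakutani's theorem \cite{Kak48} says that if $\alpha_n\sim\beta_n$ for all $n$, then $\prod_n\alpha_n\sim\prod_n\beta_n$ if and only if $\sum_n H^2(\alpha_n,\beta_n)<+\infty$. In that case, $1-H^2(\prod_n\alpha_n,\prod_n\beta_n)=\prod_n(1-H^2(\alpha_n,\beta_n))$.

From now on, $T$ is the nonsingular Bernoulli shift \eqref{eq.shift} and $C\subset X$ is its conservative part. A permutation $\pi$ of $\Z$ acts on $X$ by $(\pi x)_n=x_{\pi^{-1}(n)}$, so that $T$ is the permutation $n\mapsto n+1$. Define the \emph{energy}
$$\cE(\pi)=\sum_{n\in\Z}H^2(\mu_{\pi(n)},\mu_n)\;.$$
Then $\pi$ is nonsingular if and only if $\cE(\pi)<+\infty$. In particular, $\cE(T^k)<+\infty$ for all $k\in\Z$. For nonsingular $\pi$, we have
\begin{equation}\label{eq.kak}
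\int_X\sqrt{\pi'}\,d\mu=\prod_{n\in\Z}\bigl(1-H^2(\mu_{\pi(n)},\mu_n)\bigr)\;,\quad\text{so that}\quad \int_X\bigl(\sqrt{\pi'}-1\bigr)^2\,d\mu\leq 2\,\cE(\pi)\;.
\end{equation}

\section{A square summable Hopf argument}\label{sec.hopf}

Fix a pmp automorphism $R$ of $(Y,\eta)$, and equip $\Om=\wt X\times Y$ with the measure $dm=d\mu\,ds\,d\eta$. An automorphism $\vphi$ of $X$ acts on $\Om$ by $\wt\vphi\times\id$, which we still denote by $\wt\vphi$. We say that a function on $\Om$ is $\vphi$-invariant if it is invariant under $\wt\vphi$. In this section, we prove the following. It applies in particular to functions that do not depend on $s$ or on $y$.

\begin{proposition}\label{prop.inv}
Let $q\geq 1$. Suppose that $F\in L^\infty(\Om)$ vanishes outside $\wt C\times Y$ and is invariant under $\wt T^q\times R$. Then $F$ is $\pi$-invariant for every permutation $\pi$ of finite energy whose cycles are all finite.
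\end{proposition}

We need two lemmas. The first has nothing to do with Bernoulli shifts. In both, $L^2$ consists of real valued functions.

\begin{lemma}\label{lem.hopf}
Let $\Theta$ and $\phi$ be measure preserving automorphisms of any $\sigma$-finite measure space $(\Om,m)$. Assume that the linear space
$$\cD=\Bigl\{f\in L^2(\Om,m)\Bigm| \sum_{k\geq 0}\|f\circ\Theta^k\circ\phi-f\circ\Theta^k\|_2^2<+\infty\Bigr\}$$
is dense in $L^2(\Om,m)$ and contains a strictly positive function $g$. Then $F\circ\phi=F$ for every $\Theta$-invariant $F\in L^\infty(\Om)$ that vanishes outside the conservative part $\Om_c$ of $\Theta$.
\end{lemma}

\begin{proof}
For $f\in\cD$, put $N_nf=\bigl(\sum_{k=0}^n f^2\circ\Theta^k\bigr)^{1/2}$. By the triangle inequality in $\ell^2$,
$$\sup_n\,|N_nf(\phi z)-N_nf(z)|\leq\Bigl(\sum_{k\geq 0}\bigl(f(\Theta^k\phi z)-f(\Theta^k z)\bigr)^2\Bigr)^{1/2}<+\infty\quad\text{for a.e.\ $z$.}$$
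By \eqref{eq.cons}, $\Om_c$ is the set where $N_ng\to+\infty$, so it is $\phi$-invariant. By \eqref{eq.hopf}, we have $(N_nf/N_ng)^2\to\mathbb{E}_{g^2}(f^2/g^2)$ on $\Om_c$. A bounded change of $N_nf$ and $N_ng$ does not affect this limit, which is therefore $\phi$-invariant on $\Om_c$.

We may assume that $F\geq 0$. Take $f_j\in\cD$ converging to $\sqrt F\,g$ in $L^2(\Om,m)$. Then $f_j^2/g^2\to F$ in $L^1(\Om,g^2\,dm)$. So the $\phi$-invariant functions $1_{\Om_c}\,\mathbb{E}_{g^2}(f_j^2/g^2)$ converge to $F$ in the same space, and $F$ is $\phi$-invariant.
\end{proof}

We return to $\Om=\wt X\times Y$. A \emph{test function} is a function $f(x,s,y)=a(x,y)\exp(-\lambda s)$, where $\lambda>0$ and where $a$ is bounded and only depends on $y$ and finitely many coordinates $x_n$. Since the Laplace transform is injective, the test functions span a dense subspace of $L^2(\Om,m)$.

\begin{lemma}\label{lem.energy}
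Let $\pi$ be a permutation of finite energy.
\begin{enumerate}
\item If $f$ is a test function as above and $\pi$ fixes all indices $n$ on which $a$ depends, then
$$\|f\circ\wt\pi-f\|_2^2\leq 2\lambda^{-1}\|a\|_\infty^2\;\cE(\pi)\;.$$
\item Suppose that $\pi=\sigma_j\rho_j$ for all $j\geq 1$, where $\sigma_j\in\cS$, where $\rho_j$ fixes every $n\in[-j,j]$ and where $\cE(\rho_j)\to 0$. Then every $\cS$-invariant $F\in L^\infty(\Om)$ is $\pi$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
1.\ For every $r>0$,
$$\int_0^\infty\bigl(\exp(-\lambda s/r)-\exp(-\lambda s)\bigr)^2\,ds=\frac{(r-1)^2}{2\lambda(r+1)}\leq\frac{(\sqrt r-1)^2}{\lambda}\;.$$
Since $a(\pi x,y)=a(x,y)$, it suffices to take $r=\pi'(x)$, integrate and use \eqref{eq.kak}.

2.\ By point~1, the orthogonal operators $U_jf=f\circ\wt\rho_j$ on $L^2(\Om,m)$ converge strongly to $1$. As multiplication operators, $F\circ\wt\pi=F\circ\wt\rho_j=U_jFU_j^*\to F$.
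\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.inv}]
Put $\Theta=\wt T^q\times R$. The function $g(x,s,y)=\exp(-s)$ does not depend on $y$. So by \eqref{eq.cons} and Maharam's theorem, the conservative part of $\Theta$ is $\wt C\times Y$.

Let $\sigma$ be the transposition of $n$ and $n+1$, and let $\sigma_k=T^{qk}\sigma T^{-qk}$ be the transposition of $n+qk$ and $n+qk+1$. For every test function $f$, we have
$$\|f\circ\Theta^k\circ\wt\sigma-f\circ\Theta^k\|_2=\|f\circ\wt\sigma_k-f\|_2\qquad\text{and}\qquad\sum_{k\geq 0}\cE(\sigma_k)\leq 2\,\cE(T)<+\infty\;.$$
Point~1 of Lemma \ref{lem.energy} applies to $f$ and $\sigma_k$ for all large $k$. Hence the space $\cD$ of Lemma \ref{lem.hopf}, with $\phi=\wt\sigma$, contains all test functions, including $g$. It follows that $F$ is $\sigma$-invariant. These transpositions generate $\cS$, so $F$ is $\cS$-invariant.

Finally, write $\pi=\sigma_j\rho_j$, where now $\sigma_j\in\cS$ is the product of the cycles of $\pi$ that meet $[-j,j]$ and $\rho_j$ is the product of the other cycles. Then $\cE(\rho_j)$ is bounded by a tail of the convergent series $\cE(\pi)$, and point~2 of Lemma \ref{lem.energy} applies.
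\end{proof}

\section{Block rotations: proof of Theorem \ref{thm.main}}\label{sec.main}

Given $p\geq 1$, let $B$ be the shift on $(V,\nu)=\prod_{n\in\Z}(X_0,\mu_{pn})$. We identify $X$ with $V^p$ by sending $x$ to $(u^0,\dots,u^{p-1})$, where $u^i_n=x_{pn+i}$. By Kakutani's theorem, $B$ is nonsingular and $\mu\sim\nu^p$. Let $B_i$ apply $B$ to $u^i$ and leave the other components unchanged, and put
$$\tau(u^0,\dots,u^{p-1})=(u^{p-1},u^0,\dots,u^{p-2})\;.$$
Reading the indices $i$ modulo $p$, we have
\begin{equation}\label{eq.wreath}
T=B_0\,\tau\;,\qquad \tau B_i\tau^{-1}=B_{i+1}\;,\qquad T^p=B_0B_1\cdots B_{p-1}\;.
\end{equation}
As a permutation of $\Z$, $\tau$ is the product of the cycles $(pn,pn+1,\dots,pn+p-1)$. It moves each integer by $1$ or by $1-p$, so $\cE(\tau)\leq\cE(T)+\cE(T^{1-p})<+\infty$. Thus Proposition \ref{prop.inv} applies to $\pi=\tau$.

\begin{lemma}\label{lem.split}
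A function $F\in L^\infty(\wt X)$ that vanishes outside $\wt C$ is $T$-invariant if and only if it is $B_i$-invariant for all $i$.
\end{lemma}

\begin{proof}
Either condition implies that $F$ is $T^p$-invariant, and hence $\tau$-invariant by Proposition \ref{prop.inv}. For $\tau$-invariant functions, the two conditions are equivalent by \eqref{eq.wreath}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By assumption, $\mu(C)>0$. In the first two steps we take $p=2$, so that $X=V\times V$, $T(u,v)=(Bv,u)$ and $\tau(u,v)=(v,u)$.

\medskip\noindent
{\bf Step 1: the conservative part is a product set.} Choose a $B$-invariant Borel function $\psi:V\to[0,1]$ that generates the $\sigma$-algebra of $B$-invariant sets, up to null sets. Then $B$ is ergodic on each of the countably many level sets of $\psi$ that have positive measure.

The functions $1_C(u,v)$ and $\psi(u)1_C(u,v)$ are invariant under $T^2=B\times B$. By Proposition \ref{prop.inv}, they are $\tau$-invariant, so $\psi(u)=\psi(v)$ for a.e.\ $(u,v)\in C$. By Fubini's theorem, there is a level set $E$ of $\psi$ such that $U=E\times E$ meets $C$ in a set of positive measure. The group generated by $B\times\id$ and $\id\times B$ is ergodic on $U$, and it preserves $C$ by Lemma \ref{lem.split}. Hence $U\subset C$.

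Since $U$ is $T$-invariant, Proposition \ref{prop.inv} shows that $U$ is invariant under the transposition of $x_0$ and $x_1$. Writing $u=(x_0,u')$ and $v=(x_1,v')$, this means that
$$1_E(x_0,u')\,1_E(x_1,v')=1_E(x_1,u')\,1_E(x_0,v')\quad\text{a.e.}$$
Fix a point $(b,w)\in E$ such that this holds for $(x_1,v')=(b,w)$ and a.e.\ $(x_0,u')$. With $C_0=\{c\in X_0\mid (c,w)\in E\}$, we get that $1_E(x_0,u')=1_{C_0}(x_0)\,1_E(b,u')$. So $1_U$ is the product of $1_{C_0}(x_0)$ and a function that does not depend on $x_0$. By $T$-invariance, the same is true with any $x_n$ in place of $x_0$. Therefore $U\subset C_0^\Z$, and on the product space $C_0^\Z$, the function $1_U$ does not depend on any single coordinate. By Kolmogorov's zero-one law, $U=C_0^\Z$.

In particular, $\mu(C_0^\Z)>0$, so that $\sum_n\mu_n(X_0\setminus C_0)<+\infty$. By the Borel--Cantelli lemma, for a.e.\ $x\notin C_0^\Z$, there is a largest $n$ with $x_n\notin C_0$. The points for which this $n$ is zero form a fundamental domain for $T$ on $X\setminus C_0^\Z$. This proves point~1 and shows that $C=C_0^\Z$.

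The restriction of $T$ to $C$ is the nonsingular Bernoulli shift with marginals $\mu_n(C_0)^{-1}\mu_n|_{C_0}$. In Steps 2 and 3, we may thus assume that $C=X$.

\medskip\noindent
{\bf Step 2: weak mixing.} Let $R$ be an ergodic pmp automorphism of $Y$. We first show that $B\times R$ is ergodic. If $G\in L^\infty(V\times Y)$ is invariant under $B\times R$, then $(u,v,y)\mapsto G(u,y)$ is invariant under $T^2\times R$. By Proposition \ref{prop.inv}, it is $\tau$-invariant, that is, $G(u,y)=G(v,y)$ a.e. So $G$ is an $R$-invariant function of $y$ alone, and hence constant.

Now let $F\in L^\infty(X\times Y)$ be invariant under $T\times R$. By Proposition \ref{prop.inv}, $F$ is $\tau$-invariant. Since $T=B_0\tau$, it is invariant under $(u,v,y)\mapsto(Bu,v,Ry)$. As $B\times R$ is ergodic, $F$ is a function of $v$ alone. Being $\tau$-invariant, it is constant. This proves point~2.

\medskip\noindent
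{\bf Step 3: infinite divisibility.} Let $p\geq 1$ be arbitrary. We may form the Maharam extension of $X=V^p$ with respect to $\nu^p$, so that $B_i'(x)=B'(u^i)$. Composition with the map
$$\wt V^p\to\wt X:\bigl((u^0,s_0),\dots,(u^{p-1},s_{p-1})\bigr)\mapsto\bigl(u^0,\dots,u^{p-1},\,s_0s_1\cdots s_{p-1}\bigr)$$
identifies $L^\infty(\wt X)$ with $L^\infty(\wt V^p)^K$, where $K\subset\R^p$ is the subgroup of vectors with sum zero. It turns $\wt B_i$ into the action of $\wt B$ on the $i$'th factor, and the flow on $\wt X$ into the flow on the first factor. By Lemma \ref{lem.split}, we obtain the $\R$-equivariant identification
$$L^\infty(\wt X)^{T}=L^\infty(\wt X)^{B_0,\dots,B_{p-1}}\cong\Bigl(\bigl(L^\infty(\wt V)^{B}\bigr)^{\ovt p}\Bigr)^K\;.$$
So the associated flow of $T$ is the joint flow of $p$ copies of the associated flow of $B$. This proves point~3.

\medskip\noindent
{\bf Step 4: uniqueness.} Suppose that $D_0\subset X_0$ also has the properties in the theorem. Point~1 gives $C\subset D_0^\Z$, and the ergodicity in point~2 gives $C=D_0^\Z$. The distribution of $x_0$ on $C$ is then equivalent to both $\mu_0|_{C_0}$ and $\mu_0|_{D_0}$, so $C_0=D_0$ up to a null set.
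\end{proof}

\section{The permutation action: proof of Proposition \ref{prop.complement}}\label{sec.complement}

The next lemma and its proof are essentially those of \cite[Lemma 4.4]{BV21}, which builds on \cite[Theorem 3.3]{BKV19} and \cite[Theorem 4.1]{VW17}. We include the complete argument.

\begin{lemma}\label{lem.ends}
If $\mu(C)>0$, every $\cS$-invariant function in $L^\infty(\wt X\times Y)$ is $T$-invariant.
\end{lemma}

\begin{proof}
We claim that there are integers $a_j<-j$ and $b_j>j$ with $H^2(\mu_{a_j},\mu_{b_j})\to 0$. If not, there are $\delta\in(0,1)$ and $N\geq 1$ such that $H^2(\mu_a,\mu_b)\geq\delta$ whenever $a\leq-N$ and $b\geq N$. By \eqref{eq.kak}, we get that $\int_X\sqrt{(T^k)'}\,d\mu\leq(1-\delta)^{k-2N}$ for all $k\geq 2N$. Then $\sum_{k\geq 0}\sqrt{(T^k)'}<+\infty$ a.e., and so
$$\sum_{k\geq 0}\exp\bigl(-s/(T^k)'(x)\bigr)\leq s^{-1}\sum_{k\geq 0}(T^k)'(x)<+\infty\quad\text{for a.e.\ $(x,s)\in\wt X$.}$$
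By \eqref{eq.cons} and Maharam's theorem, $\mu(C)=0$. This contradiction proves the claim.

Let $\rho_j$ be the permutation that fixes all $n$ with $a_j<n<b_j$, sends $a_j$ to $b_j$ and sends every other $n$ to $n+1$. Then $T\rho_j^{-1}\in\cS$, and $\cE(\rho_j)$ is the sum of $H^2(\mu_{a_j},\mu_{b_j})$ and two tails of the series $\cE(T)$. So point~2 of Lemma \ref{lem.energy} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.complement}]
1.\ A function in $L^\infty(\wt C\times Y)$ that is invariant under $\wt T\times R$ is $\cS$-invariant by Proposition \ref{prop.inv}, and hence invariant under $\wt T\times\id$ by Lemma \ref{lem.ends}. It is then invariant under $\id\times R$, so it does not depend on $y$. Using Lemma \ref{lem.ends} once more, we find that
$$L^\infty(\wt C\times Y)^{\wt T\times R}\;\subset\; L^\infty(\wt C)^{\cS}\otimes 1\;\subset\; L^\infty(\wt C)^{T}\otimes 1\;\subset\; L^\infty(\wt C\times Y)^{\wt T\times R}\;.$$
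The three algebras are thus equal, which identifies the three flows. Restricting to functions that do not depend on $s$ shows that $\cS\actson C$ is ergodic.

2.\ Let $d\in X$ be an atom. Both $\mu_n(\{d_n\})$ and $\mu_n(C_0)$ tend to $1$ as $|n|\to\infty$, so $d_n\in C_0$ for all but finitely many $n$. Replacing the exceptional $d_n$ by one of the others gives an atom in $C$. Since $T$ is ergodic and conservative on $C$, the measure $\mu|_C$ is carried by the orbit of this atom and the orbit is finite. If $C_0$ could be split into two sets of positive measure, then $C=C_0^\Z$ could be split into arbitrarily many. So $C_0$ is a single point, up to a null set.
\end{proof}

\end{document}
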